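\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Singularity of random $d$-regular directed graphs\\ modulo primes of stretched exponential size}
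\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\geq3$, and let $A$ be the adjacency matrix of a random $d$-regular directed graph on $n$ vertices. Call a nonzero vector sparse if it has at most $\alpha n$ nonzero entries. We prove that for some $\alpha,\fc>0$, uniformly over all primes $p\leq\exp(n^{\fc})$ not dividing $d$,
\begin{align*}
\bP(\text{$A$ is singular in $\bF_p$ and has no sparse left or right null vector})\leq\frac{1+\oo(1)}{p-1},
\end{align*}
with asymptotic equality when $p\to\infty$. The bound was known for fixed $p$ by work of Huang, and for $p\leq n^{1/3-\varepsilon}$ by work of Nguyen and Pan. It follows that over $\bR$, singularity without a sparse null vector has probability $\OO(\exp(-n^{\fc}))$. The proof compares a block of an inverse matrix with a matrix of independent entries, by means of an entropy growth estimate.
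\end{abstract}

\section{Introduction}

A discrete random matrix is expected to be singular mainly for local reasons, such as two equal rows. For independent random signs, Koml\'os \cite{Kom} proved that the singularity probability tends to zero, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved that it is exponentially small. Tikhomirov \cite{Tik} found the exponential rate, and Hu, Song and Wu \cite{HSW} recently showed that pairs of proportional rows or columns give the asymptotics.

For random $d$-regular directed graphs with $d\to\infty$, nonsingularity was proved in wide ranges of $d$ by Cook \cite{Cook} and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY1}. The case of fixed $d\geq3$ was settled by Huang \cite{H1}, who showed that for a fixed prime $p\nmid d$ the adjacency matrix satisfies
\begin{align}\label{e:huang}
\bP(\text{$A$ is singular in $\bF_p$})\leq\frac{1+\oo(1)}{p-1}.
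\end{align}
M\'esz\'aros \cite{Mes} and Nguyen and Wood \cite{NW1} determined related cokernel distributions at fixed primes. The larger the primes allowed in \eqref{e:huang}, the better the resulting bound over $\bR$. Huang \cite{H2} allowed $p$ to be a small power of $n$. Nguyen and Pan \cite{NP} reached $p\leq n^{1/3-\varepsilon}$, and asked for an extension to larger primes.

Two equal rows occur with probability of order $n^{2-d}$, so \eqref{e:huang} fails for $p\gg n^{d-2}$ unless sparse null vectors are set aside. A second obstacle is that a row takes at most $n^d$ values. Once $p\gg n^d$, its inner product with a fixed vector cannot be equidistributed in $\bF_p$. For undirected regular graphs over $\bR$, Lei \cite{Lei} recently went beyond polynomial precision. He proved that, for every fixed $D$, singularity without a null vector of bounded support has probability $\OO(n^{-D})$, where the bound on the support depends on $D$. His proof works modulo powers of one fixed prime.

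In this paper we show that, once sparse null vectors are set aside, \eqref{e:huang} holds for all $p\leq\exp(n^{\fc})$ and is sharp. Over $\bR$ this gives a stretched exponential bound.

The proof has two parts. We first show that the entries of the inverse of $A$, or of a low rank perturbation of $A$, cannot be predicted from a small amount of information. To do so we delete the vertices of a random walk one at a time and follow the entropy of a linear relation on the boundary. This idea comes from Lei \cite{Lei}: each deletion produces a sum of boundary vectors, and the cost of conditioning on a rare event is paid by the chain rule. We use it only to obtain a weak lower bound on the entropy. In the second part, this weak bound shows that a large block of the inverse has nearly independent entries, many of them nondegenerate. Random switchings turn the singularity of $A$ into the singularity of a matrix containing this block. The swapping method of \cite{KKS} then applies, and gives the sharp constant.

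\subsection{Main results}

As in \cite{H1}, we use the configuration model \cite{Bol}. Each of $n$ rows and $n$ columns carries $d$ points, and the row points are matched with the column points uniformly at random. The matched pairs are the edges of a bipartite multigraph. We identify an edge $e$ with its row point, and write $a(e)$ and $b(e)$ for its row and column. The entry $A_{ab}$ is the number of edges between row $a$ and column $b$.

A \emph{null vector} may be a left or a right null vector. A vector is \emph{sparse} if it is nonzero and has at most $\alpha n$ nonzero entries, where $\alpha=\alpha(d)>0$ is the constant of Proposition \ref{p:exp}. Let $\cS_p$ be the event that, in $\bF_p$, the matrix $A$ is singular and has no sparse null vector.

\begin{theorem}\label{t:main}
For every fixed $d\geq3$ there is $\fc>0$ such that, as $n\to\infty$,
\begin{align*}
\bP(\cS_p)\leq\frac{1+\oo(1)}{p-1},
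\end{align*}
uniformly over primes $p\leq\exp(n^{\fc})$ with $p\nmid d$. If in addition $p\to\infty$, then $\bP(\cS_p)=(1+\oo(1))/p$.
\end{theorem}

Sparse null vectors are easy to control. By Proposition \ref{p:exp}, in any field and for $1\leq s\leq\alpha n$,
\begin{align}\label{e:sparse}
\bP(\text{$A$ has a sparse null vector with at least $s$ nonzero entries})\leq(Cs/n)^{(d-2)s/2},
\end{align}
where $C=C(d)$. If $p\nmid d$, no row or column vanishes modulo $p$. Taking $s=2$ gives the following.

\begin{theorem}\label{t:Fp}
Fix $d\geq3$. Uniformly over primes $p\leq\exp(n^{\fc})$ with $p\nmid d$,
\begin{align*}
\bP(\text{$A$ is singular in $\bF_p$})\leq\frac{1+\oo(1)}{p-1}+\OO(n^{2-d}),
\end{align*}
with equality if $p\to\infty$.
\end{theorem}

Now take a prime $p$ between $\exp(n^{\fc})/2$ and $\exp(n^{\fc})$. If $A$ is singular in $\bR$, then either $\cS_p$ occurs or $A$ has a sparse null vector in $\bF_p$, with $s$ nonzero entries say. In the second case, either the corresponding $s$ rows or columns are dependent over $\bR$, or $p$ divides a nonzero minor of absolute value at most $d^s$, which forces $s\geq\ln p/\ln d$. With \eqref{e:sparse} we obtain the result over $\bR$.

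\begin{theorem}\label{t:R}
Fix $d\geq3$. For all $1\leq s\leq\alpha n+1$, the probability that $A$ is singular in $\bR$, and that each of its real null vectors has at least $s$ nonzero entries, is at most
\begin{align*}
(Cs/n)^{(d-2)s/2}+C\exp(-n^{\fc}).
\end{align*}
\end{theorem}

\begin{remark}
The graph has no loops or multiple edges with probability bounded away from zero. Hence Theorem \ref{t:R} also holds for the uniform model, and so do the upper bounds in Theorems \ref{t:main} and \ref{t:Fp}, up to a constant factor.
\end{remark}

\begin{remark}
We expect the results to hold with $\exp(cn)$ in place of $\exp(n^{\fc})$, but we do not prove this. Our exponent $\fc$ is small, and we have not optimized it.
\end{remark}

\noindent\textbf{Notation.} Constants $C,c$ and implicit constants depend only on $d$, and $n$ is large. We put
\begin{align*}
L=\lfloor n^{2\fc}\rfloor,\qquad\text{so that}\quad p\leq e^{L}.
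\end{align*}
We write $\one_a$ for a standard basis vector. We write $H$, $\mathrm I$ and $D$ for entropy, mutual information and relative entropy, and $\Hel^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2\leq D(P\|P')$. The law of the configuration is $\bP$, and $\bQ\leq K\bP$ means that $\bQ$ is a probability measure with density at most $K$.

\section{Preliminary Estimates}

We need to allow slightly irregular degrees. A degree sequence with $n_1$ rows and $n_2$ columns is \emph{almost regular} if $n-n^{1/4}\leq n_1,n_2\leq n$, $|n_1-n_2|\leq1$, at most $n^{1/4}$ vertices have degree $d-1$, and all others have degree $d$. In Propositions \ref{p:exp} and \ref{p:corank} the configuration is uniform with such degrees. Both statements also hold with rows and columns exchanged.

For a set $S$ of columns, $N(S)$ is its set of neighbors. A \emph{unique neighbor} is a row joined to $S$ by exactly one edge. The support of a right null vector has no unique neighbor.

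\begin{proposition}\label{p:exp}
There are $\alpha\in(0,1/2d)$ and $c_1,C_0>0$, with $C_0\alpha\leq1/50$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $1\leq s\leq\alpha n$. The probability that some $S$ with $s\leq|S|\leq\alpha n$ has no unique neighbor is at most $2(C_0s/n)^{(d-2)s/2}$. The probability that some such $S$ has at most $|S|/2$ unique neighbors is at most $2(C_0s/n)^{s/4}$.
\item With probability at least $1-e^{-\sqrt n}$, every $S$ with $|S|\geq\alpha n$ and $h=n_2-|S|\geq n^{3/4}$ satisfies $|N(S)|\geq|S|+c_1h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are at most $(Cn/s)^sn^{-3s_1/4}$ sets $S$ of size $s$ with $s_1$ columns of degree $d-1$. Expose the $ds-s_1$ edges of $S$ in turn. If $S$ has at most $u\leq s/2$ unique neighbors, at least $(ds-s_1-u)/2$ edges land on a row that was hit before. Each does so with conditional probability at most $Cs/n$. Summing over $S$ gives the bound $(C_0s/n)^{((d-2)s-u)/2}$. For $u=0$ or $u=s/2$, and small $\alpha$, these terms decrease in $s$ with ratio at most $1/2$.

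(ii) If $S$ violates the bound, then $h'=\lceil(1-2c_1)h\rceil$ rows of degree $d$ send all their edges to the complement of $S$. For given $h$ this has probability at most
\begin{align*}
\binom{n_2}{h}\binom{n_1}{h'}\binom{dh}{dh'}\binom{N}{dh'}^{-1},
\end{align*}
where $N=dn-\OO(n^{1/4})$ is the number of edges. Let $\mathsf h$ be the binary entropy function and $x=h/n\leq1-\alpha$. We have $\mathsf h((1-2c_1)x)\geq(1-2c_1)\mathsf h(x)$ and $\mathsf h(x)\geq\alpha x$. So the logarithm of the bound is at most
\begin{align*}
n\,\mathsf h(x)\left(1-(d-1)(1-2c_1)+d\,\mathsf h(2c_1)/\alpha\right)+\OO(n^{1/4}\ln n),
\end{align*}
which is at most $-\alpha h/2$ if $c_1$ is small.
\end{proof}

A \emph{switching} at edges $e,e'$ exchanges their column points. It preserves the uniform measure, and subtracts from the matrix the term $\xi\zeta^T$, where
\begin{align}\label{e:switch}
\xi=\one_{a(e)}-\one_{a(e')},\qquad\zeta=\one_{b(e)}-\one_{b(e')}.
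\end{align}
Switchings were used to bound the corank in \cite{LLTTY2}.

\begin{proposition}\label{p:corank}
There are $c_0\in(0,1)$ and $k_0$ such that, over any field, the biadjacency matrix $M$ satisfies $\bP(\dim\ker M\geq k)\leq k^{-c_0k}$ for $k_0\leq k\leq n^{1/4}$.
\end{proposition}

\begin{proof}
Given a space $E$ of vectors, put two columns $b,b'$ in the same \emph{class} if $x_b=x_{b'}$ for all $x\in E$. Let $c_2=c_1/12$. We claim that, outside an event of probability $\OO(k^{-k/2})$, if $\dim\ker M\geq k$ then every class of $\ker M$ has size at most $nk^{-c_2}$.

Suppose that some class is larger. Start with $E=\ker M$. As long as $E$ has a class of size at least $2n/k$ on which it is not identically zero, pass to the hyperplane vanishing on that class. This stops after at most $k/2$ steps. The final space $E$ has support $S$ with $|S|\geq k/2$ and $h=n_2-|S|\geq nk^{-c_2}$, and its classes inside $S$ have size less than $2n/k$. The set $S$ has no unique neighbor. By Proposition \ref{p:exp} we may assume that $|S|\geq\alpha n$ and $|N(S)|\geq|S|+c_1h$.

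Fix $S$ and expose the rows in order. Let $E_i$ be the space of vectors supported in $S$ and annihilated by the first $i$ rows. Call row $i$ \emph{redundant} if it has a neighbor in $S$, if $E_i=E_{i-1}$, and if each class of $E_{i-1}$ meets $S$ in fewer than $2n/k$ columns. In our situation $E\subset E_i$ for all $i$, so there are at least $c_1h$ redundant rows. At least $m=\lfloor c_1h/2\rfloor$ of them come before the last $m$ rows. For such a row, one of its points must be matched into $S$, and into a class determined by its other points. This has conditional probability at most $Cn/(kh)$. Since $n/h\leq k^{c_2}$, the total probability for given $h$ is at most
\begin{align*}
\binom nh\binom nm\left(\frac{Cn}{kh}\right)^{m}\leq\left(Ck^{3c_2-c_1/3}\right)^h\leq e^{-h}.
\end{align*}
This proves the claim.

Call $M$ typical if the conclusion of the claim holds for both $M$ and $M^T$. Suppose that $M$ is typical and $\dim\ker M>k$, and switch two independent uniform edges. With probability $1-\OO(k^{-c_2})$, the vector $\xi$ is not in the column space and $\zeta$ is not in the row space, and then the nullity drops by one. The matrices before and after the switching are exchangeable, so a transition of the nullity from $j+1$ to $j$ is as likely as one from $j$ to $j+1$. Summing over $j\geq i>k$ gives
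\begin{align*}
\bP(\dim\ker M\geq i+1)\leq Ck^{-c_2}\,\bP(\dim\ker M\geq i)+\OO(k^{-k/2}).
\end{align*}
Iterating $k$ times bounds $\bP(\dim\ker M>2k)$ by $(Ck^{-c_2})^k+\OO(k^{-k/2})$, and the proposition follows.
\end{proof}

We return to the regular model. An \emph{exploration of length $m$} is a randomized procedure with at most $m$ operations. Each operation visits a uniformly random row, or visits a uniformly random column, or follows an edge from a visited vertex. The exploration \emph{collides} if it reaches a visited vertex by a random choice or along a new edge.

\begin{proposition}\label{p:explore}
If $\bQ\leq e^{3L}\bP$, an exploration of length $m$ collides with $\bQ$-probability at most $CLm^2/n$.
\end{proposition}

\begin{proof}
We may assume $Lm\leq n/2$. Let $\beta$ be the collision probability given the configuration, and run the exploration $L$ times independently. A run that collides has a first operation that reaches a vertex seen in that run or an earlier one. Under $\bP$, given the earlier runs, such an operation occurs with probability at most $CLm^2/n$. Hence $\bE_{\bP}\beta^L\leq(CLm^2/n)^L$. Finally $\bE_{\bQ}\beta\leq(e^{3L}\bE_{\bP}\beta^L)^{1/L}$.
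\end{proof}

\section{Entropy Growth Along a Random Walk}

From now on all matrices are over $\bF_p$. Let $r$ be an integer with $L^4\leq r\leq n^{1/40}$. Fix a set $\cL$ of at most $e^r$ labels, and a function $\psi:\cL\times\cL\times\bF_p\to\bF_p$. We call a configuration \emph{predictable} if there are an invertible matrix $B$ with $\rank(B-A)\leq L^2$, and a labeling $\ell$ of the edges by $\cL$, such that $G=B^{-1}$ satisfies
\begin{align}\label{e:predict}
G_{b(e)a(f)}=\psi\left(\ell(e),\ell(f),G_{b(f)a(e)}\right)
\end{align}
for all but a fraction $L^{-16}$ of the ordered pairs of edges $(e,f)$.

\begin{proposition}\label{p:unpred}
The configuration is predictable with probability at most $e^{-3L}$.
\end{proposition}

We prove this in Section \ref{s:compress}, by comparing two bounds on the entropy of a boundary relation.

\subsection{Three facts about measures}

The third statement below is a version of the $99\%$ inverse theorem for sums; compare \cite{Tao}. We write $\tilde\mu(x)=\mu(-x)$.

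\begin{proposition}\label{p:facts}
\begin{enumerate}[label=(\roman*)]
\item Let $P,P',\Pi$ be probability measures on a finite set, with $P\leq e^K\Pi$ and $K\geq1$. Then $D(P\|\Pi)\leq2D(P'\|\Pi)+CK\Hel^2(P,P')$.
\item Let $c_1,c_2,\dots$ be an exchangeable sequence of distinct elements of a set of size $m$. Let $\kappa_i$ be the relative entropy of $(c_1,\dots,c_i)$ with respect to uniform sampling without replacement. Then $\kappa_i$ is convex in $i\geq0$.
\item Let $\mu$ be a probability measure on a finite abelian group with $\|\mu*\tilde\mu*\mu-\mu\|_1\leq\varepsilon$. Then $\mu$ is within $C\varepsilon$, in $\ell^1$, of the uniform measure on a coset of a subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $D(P\|\Pi)=\sum\Pi\,\varphi(P/\Pi)$ with $\varphi(x)=x\ln x-x+1$. The squared derivative of $\sqrt{\varphi(x)}$ with respect to $\sqrt x$ is $x\ln^2x/\varphi(x)$, which is at most $CK$ on $[0,e^K]$. Hence $\varphi(x)\leq2\varphi(y)+CK(\sqrt x-\sqrt y)^2$ for $x,y\leq e^K$. The right side increases in $y\geq e^K$, so this holds for all $y$. Put $x=P/\Pi$ and $y=P'/\Pi$, and sum against $\Pi$.

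(ii) The second difference is $\mathrm I(c_{i+1};c_{i+2}\mid c_1,\dots,c_i)-\ln\frac{m-i}{m-i-1}$. Given $c_1,\dots,c_i$, the next two elements are distinct and have the same law. Two independent samples from that law are distinct with probability at most $1-1/(m-i)$. So the difference is nonnegative.

(iii) We may assume that $\varepsilon$ is small. Let $\nu=\mu*\tilde\mu$ and $\rho=\nu*\nu-\nu$, so that $\|\rho\|_1\leq\varepsilon$ and $(2\nu-\delta_0)^{*2}=\delta_0+4\rho$. Using the binomial series in the convolution algebra, define
\begin{align*}
\upsilon=\tfrac12\delta_0+\tfrac12(2\nu-\delta_0)*(\delta_0+4\rho)^{-1/2}.
\end{align*}
Then $\upsilon*\upsilon=\upsilon$ and $\|\upsilon-\nu\|_1\leq C\varepsilon$. So $\hat\upsilon$ is the indicator of a set of characters, on which $\hat\nu\geq1-C\varepsilon$, and off which $\hat\nu\leq C\varepsilon$. This set is a subgroup, because $1-\hat\nu(\chi\chi')\leq2(1-\hat\nu(\chi))+2(1-\hat\nu(\chi'))$. Hence $\upsilon$ is uniform on a subgroup $E$. Since $\nu(E)\geq1-C\varepsilon$, some coset of $E$ has $\mu$-measure at least $1-C\varepsilon$. Also $\|\mu*\upsilon-\mu\|_1\leq C\varepsilon$, and the claim follows.
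\end{proof}

\subsection{Entropy lower bound}\label{s:lower}

Let the configuration have law $\bQ\leq e^{3L}\bP$, and put
\begin{align*}
\sigma=rL^4\leq n^{1/20},\qquad R=\sigma L^3,\qquad j_0=4R,\qquad j_1=j_0+\sigma^2.
\end{align*}
Let $v_1,v_2,\dots$ be a nonbacktracking random walk started at a uniform row. The walk leaves each vertex through a uniform point other than the one by which it entered. Call time $j$ \emph{clean} if $v_1,\dots,v_j$ are distinct and the edges meeting them form a tree. At a clean time, let $\Gamma_j$ be the configuration left after deleting $v_1,\dots,v_j$, and $A_j$ its matrix. The vertices of degree $d-1$ in $\Gamma_j$ are the \emph{terminals}. One of them is $v_{j+1}$.

We use two properties of $\bP$ at a clean time $j\leq j_1$. Given the deleted edges, $\Gamma_j$ is a uniform almost regular configuration. Given $\Gamma_j$, the row terminals and the column terminals are assigned uniformly at random to the leaves of the deleted tree. The second property holds because permuting the partners of the leaf edges preserves $\bP$, $\Gamma_j$ and cleanliness.

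At time $j_0$, choose uniformly a sequence of distinct row terminals $a_1,\dots,a_R$ and a sequence of distinct column terminals $b_1,\dots,b_R$, all different from $v_{j_0+1}$. We call them \emph{marked}. At every clean time $j\geq j_0$ they are still terminals, and there are at least $R$ unmarked terminals of each kind. Let $U,V$ be uniform $n\times2L^2$ matrices, independent of everything else. At time $j$ we restrict $U$ to the remaining rows and $V$ to the remaining columns.

Call time $j$ \emph{good} if it is clean, $V^T$ is injective on $\ker A_j$, and $U^T$ is injective on $\ker A_j^T$. By Proposition \ref{p:corank}, the $\bQ$-probability that time $j$ is clean and $\dim\ker A_j\geq L^2$ is at most $e^{-L^2}$. Together with Proposition \ref{p:explore}, this shows that all times $j_0\leq j\leq j_1$ are good with probability $1-\OO(n^{-3/4})$.

For a matrix $M$, a list $\mathsf O$ of \emph{outputs} and a list $\mathsf S$ of \emph{sources}, both written as columns, define the linear relation
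\begin{align*}
W(M;\mathsf O,\mathsf S)=\{(\mathsf O^Tx,y):Mx=\mathsf Sy\}.
\end{align*}
Its annihilator under the pairing $\langle(z,y),(z',y')\rangle=z\cdot y'-y\cdot z'$ is $W(M^T;\mathsf S,\mathsf O)$. So these two spaces determine each other, and rows and columns play symmetric roles. For $s,t\leq3\sigma$ put
\begin{align*}
W_j(s,t)=W\big(A_j;(V,\one_{b_1},\dots,\one_{b_s}),(U,\one_{a_1},\dots,\one_{a_t})\big).
\end{align*}
Define $W_j^+(s,t)$ by appending $\one_{v_{j+1}}$, as a source if $v_{j+1}$ is a row and as an output if it is a column. If time $j$ is not good, both are given a dummy value. Let
\begin{align*}
g_j(s,t)=H(W_j(s,t))\leq f_j(s,t)=H(W_j^+(s,t)),
\end{align*}
and let $\Psi_j$ be the average of $f_j(s,t)$ over $\sigma\leq s,t<2\sigma$.

\begin{proposition}\label{p:growth}
For every $\bQ\leq e^{3L}\bP$ we have $\Psi_{j_0}\geq c\sigma^2$.
\end{proposition}

\begin{proof}
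Fix $j_0<j\leq j_1$ and $\sigma\leq s,t<2\sigma$, and write $W=W_j(s,t)$. We treat the case that $v_j$ is a row; the other case is its transpose. The row $v_j$ has $d-1$ neighbors $c_1,\dots,c_{d-1}$ in $\Gamma_{j-1}$. We list them in uniformly random order, with $c_1=v_{j+1}$.

\emph{Step 1: one deletion.} At a good time, each element $(\mathsf O^Tx,y)$ of $W$ determines $x$. So each remaining column $b$ defines a functional $w_b\in W^*$, namely $x_b$. Appending the output $\one_b$ to $W$ amounts to recording $w_b$. If time $j$ is not good, we take $W^*$ to be the trivial group. Put $w_i=w_{c_i}$ and $w_\Sigma=w_1+\dots+w_{d-1}$.

In $W^+_{j-1}(s,t)$, the equation at row $v_j$ expresses the coefficient of the source $\one_{v_j}$ as $w_\Sigma$ minus a linear form in $y$, given by row $v_j$ of $U$. The other equations are those of $W$. Given this row of $U$, therefore, $W^+_{j-1}(s,t)$ and $(W,w_\Sigma)$ determine each other whenever both times are good. This row of $U$ is independent of $(W,w_\Sigma)$. All these variables take at most $\exp(n^{1/8})$ values, so the exceptional event changes entropies by $\oo(1)$. Since $f_j(s,t)=H(W,w_1)$, we obtain
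\begin{align}\begin{split}\label{e:gain}
f_{j-1}(s,t)-f_j(s,t)&\geq H(w_\Sigma\mid W)-H(w_1\mid W)-\oo(1)\\
&=J-\mathrm I(w_1;w_2,\dots,w_{d-1}\mid W)-\oo(1),
\end{split}\end{align}
where $J=\mathrm I(w_\Sigma;w_2,\dots,w_{d-1}\mid W)$.

\emph{Step 2: the new terminals resemble marked ones.} Let $P_W$ and $P_W'$ be the conditional laws, given $W$, of $(w_1,\dots,w_{d-1})$ and of $(w_{b_{s+1}},\dots,w_{b_{s+d-1}})$. We claim that
\begin{align}\label{e:hel}
\bE\Hel^2(P_W,P_W')\leq C(\delta_j+L/R),
\end{align}
for some numbers $\delta_j\geq0$ with $\sum_j\delta_j\leq3L$.

Let $Z_j$ consist of $\Gamma_j$, the two marked sequences and $v_{j+1}$, with a dummy value if time $j$ is not clean. Let $\Lambda_j\leq3L$ be the relative entropy of its law under $\bQ$ with respect to its law under $\bP$. The pair consisting of $Z_j$ and $(c_2,\dots,c_{d-1})$ is obtained from $Z_{j-1}$ by the same Markov kernel under both measures. By the chain rule, the conditional relative entropy of $(c_2,\dots,c_{d-1})$ given $Z_j$ is at most $\delta_j=\Lambda_{j-1}-\Lambda_j$.

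Given $\Gamma_j$ and the marked sequences, $(c_1,\dots,c_{d-1})$ is exchangeable under $\bQ$. Under $\bP$ it is a uniform sample of distinct unmarked column terminals. In the notation of Proposition \ref{p:facts}(ii), we have just shown that $\bE(\kappa_{d-1}-\kappa_1)\leq\delta_j$. As $d\geq3$, convexity gives $\kappa_1\leq\kappa_{d-1}-\kappa_1$, so $\bE\kappa_{d-1}\leq2\delta_j$. Thus, in relative entropy, $(c_1,\dots,c_{d-1})$ is within $2\delta_j$ of the first $d-1$ terms of a uniformly random ordering $\mathbf c'$ of the unmarked column terminals.

Now condition only on $\Gamma_j$, $a_1,\dots,a_R$ and $b_1,\dots,b_s$. The sequences $\mathbf c'$ and $(b_{s+1},\dots,b_R)$ have length at least $R/2$, and each is exchangeable under $\bQ$. Under $\bP$, each is a uniform sample without replacement from the column terminals other than $b_1,\dots,b_s$. Each has conditional relative entropy at most $3L$. By convexity, the first $d-1$ terms of each are within $CL/R$ of a uniform sample. The space $W$ and the map $b\mapsto w_b$ are functions of the conditioning data and of $U,V$. The triangle inequality for the Hellinger distance now gives \eqref{e:hel}.

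\emph{Step 3: a constant gain.} Let $\mu=\mu_W$ be the common marginal of $P_W'$. By exchangeability of the marked terminals,
\begin{align*}
\eta(s):=\bE H(\mu)=g_j(s+1,t)-g_j(s,t)
\end{align*}
is nonincreasing in $s$, and
\begin{align*}
\tau(s):=\bE D(P_W'\|\mu^{\otimes(d-1)})=\sum_{i=0}^{d-2}\big(\eta(s)-\eta(s+i)\big).
\end{align*}
Put
\begin{align*}
\Delta=\tau(s)+\eta(s)/\sigma+\sigma L(\delta_j+L/R).
\end{align*}
Let $\mu'$ be the mixture of $\mu$ with the uniform measure on $W^*$, the latter having weight $1/n$. Apply Proposition \ref{p:facts}(i) with $\Pi=\mu'^{\otimes(d-1)}$ and $K=C\sigma L$. Since $\Pi$ is a product measure, \eqref{e:hel} gives
\begin{align}\label{e:loss}
\mathrm I(w_1;w_2,\dots,w_{d-1}\mid W)\leq\bE D(P_W\|\Pi)\leq C\Delta+\oo(1).
\end{align}

We claim that $J+\Delta\geq\varepsilon$ for some constant $\varepsilon>0$. Suppose not. By the Markov and Pinsker inequalities, with probability $1-\OO(\sqrt\varepsilon)$ over $W$, the following three statements hold. The entropy of $\mu$ is at most $\sqrt\varepsilon\sigma$. The law $P_W$ is within $\OO(\varepsilon^{1/4})$ of $\mu^{\otimes(d-1)}$ in total variation. The variable $w_\Sigma$ is within $\OO(\varepsilon^{1/4})$ of being independent of $(w_2,\dots,w_{d-1})$.

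For such $W$, let $\nu$ be the law of $w_\Sigma$, and let $z_2,\dots,z_{d-1}$ be independent samples of $\mu$. Then
\begin{align*}
\bE\|\mu*\delta_{z_2+\dots+z_{d-1}}-\nu\|_1=\OO(\varepsilon^{1/4}).
\end{align*}
Replacing $z_2$ by an independent copy $z_2'$, we get
\begin{align*}
\|\mu*\tilde\mu*\mu-\mu\|_1\leq\bE\|\mu*\delta_{z_2}-\mu*\delta_{z_2'}\|_1=\OO(\varepsilon^{1/4}).
\end{align*}
By Proposition \ref{p:facts}(iii), for small $\varepsilon$ the measure $\mu$ is within $1/20$ of the uniform measure on a coset of a subspace $E\subset W^*$. Then $H(\mu)\geq0.9\ln(|E|/2)$, so the span of this coset has dimension at most $\sigma/10$. This span is a function of $W$, and each of $w_{b_{s+1}},\dots,w_{b_{s+t}}$ lies in it with probability at least $0.9$. Hence the expected rank of these $t$ functionals is at most $t/5$.

On the other hand, the vectors $x$ with $A_jx$ supported on $a_1,\dots,a_t$ form a space of dimension at least $t-1$, which embeds in $W$. Those on which all $t$ functionals vanish form the kernel of $A_j$ with the rows $a_1,\dots,a_t$ and the columns $b_{s+1},\dots,b_{s+t}$ deleted. By Proposition \ref{p:explore}, the edges meeting the deleted vertices form a tree with $\bQ$-probability $1-\oo(1)$. Given such a tree, what remains is, under $\bP$, a uniform almost regular configuration. So by Proposition \ref{p:corank} this kernel has dimension at most $L^2$ with $\bQ$-probability $1-\oo(1)$. The expected rank is therefore $(1-\oo(1))t$. This contradiction proves the claim.

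Combining the claim with \eqref{e:gain} and \eqref{e:loss},
\begin{align}\label{e:step}
f_{j-1}(s,t)-f_j(s,t)\geq\varepsilon-C\Delta-\oo(1).
\end{align}

\emph{Step 4: summation.} Since $\eta$ is nonincreasing, $\eta(\sigma)\leq g_j(\sigma,t)/\sigma$. Also $g_j(\sigma,t)\leq f_j(s,t)$ for $s\geq\sigma$. The sum of $\tau(s)$ over $\sigma\leq s<2\sigma$ telescopes, and is at most $d^2\eta(\sigma)$. So the average of $\tau(s)+\eta(s)/\sigma$ over $s$ and $t$ is at most $C\Psi_j/\sigma^2$. As $\sigma L^2/R=\oo(1)$, averaging \eqref{e:step} gives
\begin{align*}
\Psi_{j-1}\geq(1-C/\sigma^2)\Psi_j+\varepsilon/2-C\sigma L\delta_j.
\end{align*}
Iterating over the $\sigma^2$ times from $j_1$ down to $j_0$, we obtain $\Psi_{j_0}\geq c\sigma^2-C\sigma L^2$. This proves the proposition, because $\sigma\geq L^8$.
\end{proof}

\subsection{Proof of Proposition \ref{p:unpred}}\label{s:compress}

Suppose that the proposition fails. Let $\bQ\leq e^{3L}\bP$ be the law conditioned on predictability. For each predictable configuration, fix a labeling $\ell$ and a matrix $B=A+U'V'^T$ as in the definition, where $U',V'$ have $L^2$ columns. We bound the entropy of $W^+_{j_0}(s,t)$ by encoding it. One bit records whether time $j_0$ is good, and we assume that it is.

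Let $e_1,\dots,e_m$, with $m=\OO(R)$, be the edges of the deleted tree. List them along the walk, so that each edge after the first shares a vertex with an earlier one. Extend vectors $x$ by zero to the deleted columns. Then $A_{j_0}x=\mathsf Sy$ holds if and only if
\begin{align*}
x=G\Big(\mathsf Sy+\sum_{a\text{ deleted}}z_a\one_a+U'y'\Big),\qquad y'=V'^Tx,
\end{align*}
for some $(z_a)$ and $y'$. The outputs, and the condition that $x$ vanishes on the deleted columns, are read off from this formula. So $W^+_{j_0}(s,t)$ is determined by the positions of the marked terminals in the tree and by the array
\begin{align*}
(V,V',\one_{b(e_1)},\dots,\one_{b(e_m)})^T\,G\,(U,U',\one_{a(e_1)},\dots,\one_{a(e_m)}).
\end{align*}
The positions, and the entries involving $U,U',V$ or $V'$, have entropy $\OO(RL^3)$.

To encode the entries $G_{b(e_i)a(e_l)}$, record three things: the labels $\ell(e_i)$; the entries with $i=1$ or $l=1$; and the list of pairs $(i,l)$ for which \eqref{e:predict} fails at $(e_i,e_l)$, with the correct values. Fix $l$, and recover $G_{b(e_i)a(e_l)}$ and $G_{b(e_l)a(e_i)}$ by induction on $i$. Since $e_i$ shares a row or a column with an earlier edge, one of these two entries is already known. The other is given by \eqref{e:predict} or by the list. If $F$ is the length of the list, it follows that
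\begin{align}\label{e:code}
f_{j_0}(s,t)\leq C\left(Rr+RL^3+L\,\bE F\right).
\end{align}

It remains to bound $\bE F$. Let $m_0=\lceil\log_2n\rceil$. Given the configuration, the directed edges $\vec e_i=(v_i,v_{i+1})$ form a Markov chain with doubly stochastic transitions and uniform marginals. Fix $i$, and let $\beta$ be the probability that two independent continuations from $\vec e_i$ agree after $m_0$ steps. If they agree, they either made the same choices or found a cycle. So $\bE_{\bQ}\beta\leq CL(\ln n)^2/n$, by Proposition \ref{p:explore}. For $l\geq i+m_0$, the joint law of $(\vec e_i,\vec e_l)$ has squared $\ell^2$ norm at most $\beta/n$.

At most $CL^{-16}n^2$ pairs of edges are equal or adjacent, in each coordinate, to a pair at which \eqref{e:predict} fails. By the Cauchy--Schwarz inequality, $(\vec e_i,\vec e_l)$ or $(\vec e_l,\vec e_i)$ is such a pair with probability at most $CL^{-15/2}\ln n$. Hence
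\begin{align*}
\bE F\leq CR\ln n+CR^2L^{-15/2}\ln n.
\end{align*}
Since $\sigma=rL^4$ and $R=rL^7$, the right side of \eqref{e:code} is $\oo(\sigma^2)$. This contradicts Proposition \ref{p:growth}.\qed

\section{Proof of Theorem \ref{t:main}}

We fix the remaining parameters. Choose $\theta\in(0,\alpha/8)$ so small that $\binom{k}{\lfloor\theta k\rfloor}^2\leq e^{\alpha k/32}$ for large $k$. Put
\begin{align*}
k=L^{\lceil30/(c_0\theta)\rceil},\qquad t=kL^{17},\qquad r=t^{11},
\end{align*}
and choose $\fc>0$ so small that $r\leq n^{1/40}$.

\subsection{Singularity estimate for independent entries}\label{s:indep}

Let $T$ be a square random matrix over $\bF_p$ with independent entries, some of which may be constant. Denote its rows by $T_i$. Suppose that we are given a set $I$ of $k$ rows, and for each $i\in I$ a set $N_i$ of $k$ columns, such that
\begin{align}\label{e:nondeg}
\max_x\bP(T_{ij}=x)\leq1-L^{-17},\qquad i\in I,\quad j\in N_i.
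\end{align}
For $I'\subset I$ let $K(I')=\{c:T_i\cdot c=0\text{ for all }i\notin I'\}$. We consider three conditions on $T$.
\begin{enumerate}[label=(\alph*)]
\item $\dim\ker T\leq L^2$.
\item If $I'\subset I$ and $|I'|\leq\theta k$, every nonzero $c\in K(I')$ has more than $\theta k$ nonzero entries in each $N_i$.
\item Every nonzero left null vector of $T$ has more than $\theta k$ nonzero entries in $I$.
\end{enumerate}
Write $\hat T_i(c)=\bE\exp(2\pi\mathrm i\,T_i\cdot c/p)$ and $\beta_i(c)=\sum_{z\in\bF_p\setminus\{0\}}|\hat T_i(zc)|$, so that
\begin{align}\label{e:atom}
|\bP(T_i\cdot c=0)-1/p|\leq\beta_i(c)/p.
\end{align}
Call $c\neq0$ \emph{structured} if $\max_{i\in I}\beta_i(c)\geq L^{-3}$.

The next proof adapts the swapping argument of \cite{KKS,TV}, in its finite field form \cite{Map,NW2}, to rows with different laws.

\begin{proposition}\label{p:swap}
Fix $I'\subset I$ with $|I'|=L^2$. The probability that (a) and (b) hold and $K(I')$ contains a structured vector is at most $e^{-k}$.
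\end{proposition}

\begin{proof}
Fix $i\in I$ and a dyadic value $\beta\in[L^{-3},p]$. Let $\cB$ be the event that (a) and (b) hold and some nonzero $c\in K(I')$ has $\beta_i(c)\geq\beta$ and $\max_{i'\in I}\beta_{i'}(c)\leq2\beta$. It suffices to show that $\bP(\cB)\leq e^{-2k}$.

Let $g=L^4$. For $j\in N_i$, let $\Delta_j$ be the difference of two independent copies of $T_{ij}$, so that $\bP(\Delta_j\neq0)\geq L^{-17}$. Let $Z$ be a random vector supported on $N_i$ with independent entries, where $Z_j=\Delta_j$ with probability $1/(4g^2)$ and $Z_j=0$ otherwise. Fix $T\in\cB$ and a corresponding $c$, and put
\begin{align*}
F(z)=\frac12\sum_{j\in N_i}\bE\big[1-\cos(2\pi zc_j\Delta_j/p)\big],\qquad z\in\bF_p.
\end{align*}
Then $|\hat T_i(zc)|\leq e^{-F(z)}$, and the Fourier coefficient of $Z$ at $zc$ is at least $e^{-F(z)/g^2}$. By (b), the average of $F$ is at least $F_0=\theta kL^{-17}/2$. The function $\sqrt F$ is subadditive. So for $u<F_0/g^2$, the $g$-fold sumset of $S_u=\{F\leq u\}$ is contained in $S_{g^2u}\neq\bF_p$. The Cauchy--Davenport theorem gives $|S_u|-1\leq|S_{g^2u}|/g$. Integrating against $e^{-u}\,\mathrm du$,
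\begin{align*}
\beta\leq\sum_{z\neq0}e^{-F(z)}\leq\frac pg\,\bP(Z\cdot c=0)+pe^{-F_0/g^2}.
\end{align*}
Since $k\geq L^{30}$, we have $F_0/g^2\geq L^4$.

By (b), a subspace of $K(I)$ of dimension at least $\lfloor\theta k\rfloor$ projects injectively to the coordinates $N_i$. Let $m=\lfloor\theta k/3\rfloor$. If $Z$, as a functional on $K(I)$, lies in a given span of at most $m$ functionals, then at least $\theta k/2$ of its entries in $N_i$ are determined by the others. This has probability at most $(1-L^{-17}/4g^2)^{\theta k/2}\leq e^{-L^4}$. Let $Z^1,\dots,Z^m$ be independent copies of $Z$, independent of $T$. We conclude that, for each $T\in\cB$, they all annihilate $c$ and are linearly independent on $K(I)$ with probability at least $(g\beta/2p)^m$.

We now bound the same joint event from above, by exposing first the $Z^l$ and the rows outside $I$. By (a), their common kernel has dimension at most $k+L^2-m$. Expose the $k-L^2$ rows of $I\setminus I'$ in turn. At least $m-2L^2$ of them must annihilate the current kernel, at a time when it contains a nonzero vector with all $\beta_{i'}\leq2\beta$. By \eqref{e:atom}, each does so with conditional probability at most $3L^3\beta/p$. Therefore
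\begin{align*}
\bP(\cB)\left(\frac{g\beta}{2p}\right)^m\leq2^k\left(\frac{3L^3\beta}{p}\right)^{m-2L^2},
\end{align*}
and $\bP(\cB)\leq2^kp^{2L^2}(6/L)^m\leq e^{-2k}$.
\end{proof}

Let $|I'|=L^2$, and condition on rows outside $I'$ for which $K(I')$ has no structured vector. Expose the rows of $I'$ in any order. When the $j$-th row from the end is exposed, the kernel $E\subset K(I')$ of the preceding rows has dimension at least $j$. Averaging characters over $E$, and grouping its nonzero elements into lines, gives
\begin{align}\label{e:row}
\bP(\text{this row is in the span of the preceding rows}\mid\text{preceding rows})\leq p^{-j}+\frac{L^{-3}}{p-1}.
\end{align}
In particular, for any $I''\subset I'$,
\begin{align}\label{e:last}
\bP(\text{some left null vector is nonzero on $I''$}\mid\text{rows outside $I''$})\leq\frac{1+1/L}{p-1}.
\end{align}
If $T$ is singular and (c) holds, a left null vector is nonzero on a uniformly random $I'$ with probability $1-\oo(1)$. Averaging Proposition \ref{p:swap} and \eqref{e:last} over $I'$, we obtain
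\begin{align}\label{e:indep}
\bP(\text{$T$ is singular and satisfies (a), (b), (c)})\leq\frac{1+\oo(1)}{p-1}.
\end{align}

\subsection{Comparison estimate}

Let $\cN$ be the set of configurations with the following properties. The matrix $A$ has no sparse null vector in $\bF_p$, and $\dim\ker A\leq L^2$. Every set $S$ of rows or of columns with $n^{1/20}\leq|S|\leq\alpha n$ has more than $|S|/2$ unique neighbors. By Propositions \ref{p:exp} and \ref{p:corank},
\begin{align}\label{e:N}
\bP(\cN)=1-\oo(1),\qquad\bP(\cS_p\setminus\cN)\leq e^{-2L}.
\end{align}
For each configuration in $\cN$, fix $n\times L^2$ matrices $U,V$ such that $B=A+UV^T$ is invertible, and put $G=B^{-1}$.

Let the configuration have a law $\bQ\leq e^{2L}\bP$ supported on $\cN$. For a sequence of edges $\mathbf e=(e_1,e_2,\dots)$ define the array
\begin{align*}
\mathsf G(\mathbf e)=(V,\one_{b(e_1)},\one_{b(e_2)},\dots)^T\,G\,(U,\one_{a(e_1)},\one_{a(e_2)},\dots).
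\end{align*}
For $m\geq2$ independent uniform edges, let $h(m)$ be the conditional entropy of the entry $G_{b(e_1)a(e_2)}$ given all other entries of the array. It is nonincreasing and at most $L$. So we can fix $m\leq t^5$ with
\begin{align}\label{e:pin}
h(m+2)-h(m+4t)\leq4L/t^4.
\end{align}
This pigeonhole step is the familiar pinning argument; see \cite{Mon}.

Sample independent uniform edges: a sequence $\mathbf f$ of length $m$, edges $e_1,\dots,e_{2t}$, and their \emph{partners} $e_1',\dots,e_{2t}'$. Write the array of all these edges as $(X,Y)$, where
\begin{align*}
X_{ij}=G_{b(e_i)a(e_j)},\qquad1\leq i\leq t<j\leq2t,
\end{align*}
and $Y$ consists of all other entries. Put $\ell(e)=\mathsf G(\mathbf f,e)$. Let $\nu_{ij}$ be the conditional law of $X_{ij}$ given $\ell(e_i)$, $\ell(e_j)$ and $G_{b(e_j)a(e_i)}$. It is a function of $Y$. Let $\Pi$ be the law on arrays under which $Y$ has its true law and, given $Y$, the $X_{ij}$ are independent with laws $\nu_{ij}$. By exchangeability $H(X\mid Y)\geq t^2h(m+4t)$, so \eqref{e:pin} gives
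\begin{align}\label{e:KL}
D(\mathrm{law}(X,Y)\|\Pi)=t^2h(m+2)-H(X\mid Y)\leq1/t.
\end{align}

Let $\omega\in\{0,1\}^{2t}$ be uniform and independent of everything else. Let $\xi_i,\zeta_i$ be the vectors \eqref{e:switch} of the pair $e_i,e_i'$. Define $\Xi=(U,(\xi_i)_{\omega_i=1})$ and $\Theta=(V,(\zeta_i)_{\omega_i=1})$, and put
\begin{align*}
A^\omega=A-\sum_i\omega_i\xi_i\zeta_i^T=B-\Xi\Theta^T,\qquad T^\omega=\mathrm{Id}-\Theta^TG\,\Xi.
\end{align*}
The matrices $A^\omega$ and $T^\omega$ have the same nullity, and $T^\omega$ is a function of $(X,Y,\omega)$. For $i\leq t<j$ with $\omega_i=\omega_j=1$, the entry $T^\omega_{ij}$ is $-X_{ij}$ plus a function of $Y$. All other entries are functions of $Y$. Thus under $\Pi$, given $Y$ and $\omega$, the matrix $T^\omega$ has independent entries.

Call a position $(i,j)$ \emph{free} if $\max_x\nu_{ij}(x)\leq1-L^{-17}$. By a fixed rule depending only on the set of free positions and on $\omega$, choose sets $I\subset\{i\leq t:\omega_i=1\}$ and $N_i\subset\{j>t:\omega_j=1\}$ of size $k$ such that $(i,j)$ is free for $i\in I$ and $j\in N_i$. Then \eqref{e:nondeg} holds. These sets do not depend on the partners. If no such sets exist, we say that conditions (a), (b), (c) fail.

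\begin{proposition}\label{p:compare}
There is an event $\cA$, depending on the configuration and the sampled edges, with $\bQ(\cA)=1-\oo(1)$ and with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The law of $(X,Y)$, restricted to $\cA$, is at most $(1+1/L)\Pi$.
\item On $\cA$, the edges $e_i,e_i'$ are distinct, and no $A^\omega$ has a sparse null vector.
\item The probability that $\cA$ holds and $T^\omega$ fails one of (a), (b), (c) is at most $e^{-2L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\cA$ to be the intersection of three events of probability $1-\oo(1)$.

The first is that the likelihood ratio of $(X,Y)$ with respect to $\Pi$ is at most $1+1/L$. By \eqref{e:KL} and Pinsker's inequality, it fails with probability $\OO(L/\sqrt t)$. This gives (i).

The second is that there are at least $L^{-16}t^2/4$ free positions. Let $\psi$ be the function that returns a most likely value of $\nu_{ij}$. The labels $\ell(e)$ take at most $e^r$ values. By Proposition \ref{p:unpred}, with $\bQ$-probability at least $1-e^{-L}$ the configuration is not predictable. Then \eqref{e:predict} fails for more than a fraction $L^{-16}$ of all pairs, whatever $\mathbf f$ is. By Chebyshev's inequality, it fails for at least $L^{-16}t^2/2$ of the pairs $(e_i,e_j)$, $i\leq t<j$, with probability $1-\OO(L^{32}/t)$. The expected number of failures at positions that are not free is at most $L^{-17}t^2$. Markov's inequality shows that the second event has probability $1-\oo(1)$. On it, at least $4k$ indices $i$ have at least $4k$ free positions each. So $I$ and the $N_i$ exist with probability $1-e^{-ck}$ over $\omega$.

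The third is that the balls of radius $\frac15\log_{d-1}n$ around the rows of the $4t$ edges $e_i,e_i'$ are disjoint trees. It has probability $1-\oo(1)$ by Proposition \ref{p:explore}. We claim that on this event
\begin{align}\label{e:spread}
\begin{gathered}
\text{if $x\neq0$ and $Ax$ is supported on the rows of these $4t$ edges,}\\
\text{then $x$ takes no value more than $(1-\alpha)n$ times.}
\end{gathered}
\end{align}
Suppose first that $x$ is sparse. As the configuration is in $\cN$, we have $(Ax)_a\neq0$ for one of these rows $a$. So $x$ is nonzero at a neighbor of $a$. In the tree around $a$, every child of a column in the support of $x$ has its own child in the support. Hence the support has at least $cn^{1/10}$ elements, and so it has more than $4t$ unique neighbors. But $Ax$ is nonzero at each of them, a contradiction. If instead $x$ takes a value $z\neq0$ more than $(1-\alpha)n$ times, then $Ax$ equals $dz\neq0$ on at least $n/2$ rows, again a contradiction. This proves \eqref{e:spread}. The same argument applies to $A^T$, and (ii) follows.

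It remains to prove (iii). When the edges $e_i,e_i'$ are distinct, each $A^{\omega'}$ is the matrix of a switched configuration, whose law is at most $e^{2L}\bP$. By Proposition \ref{p:corank}, (a) fails on $\cA$ with probability at most $e^{-L^2}$. By the same proposition and the choice of $k$, we may assume that
\begin{align}\label{e:near}
\dim\ker A^{\omega'}\leq\theta k\quad\text{for all $\omega'$ within Hamming distance $k$ of $\omega$,}
\end{align}
since the exceptional probability is at most $e^{2L}(2et/k)^k(\theta k)^{-c_0\theta k}\leq e^{-k}$.

Suppose that (b) fails for $c\in K(I')$ and $i\in I$. We may take $|I'|=\lfloor\theta k\rfloor$. Put $x=G\,\Xi c$. Then $\Theta^Tx=c-T^\omega c$ and $A^\omega x=\Xi T^\omega c$. The vectors $\xi_l$, $l\in I'$, are linearly independent on $\cA$, so $x\neq0$. Also $A^\omega x\in\spn\{\xi_l:l\in I'\}$, and $\zeta_j^Tx=c_j=0$ for all $j$ in a set $N'\subset N_i$ of size $k-\lfloor\theta k\rfloor$. Let $\omega'$ be $\omega$ with the coordinates in $N'$ set to zero. Then $x$ belongs to
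\begin{align*}
E=\{x':A^{\omega'}x'\in\spn\{\xi_l:l\in I'\}\}.
\end{align*}
By \eqref{e:near}, $\dim E\leq2\theta k$. The space $E$ does not depend on the partners $e_j'$ with $j\in N'$.

Fix $i$, $I'$ and $N'$. Expose these partners one at a time, intersecting $E$ with $\zeta_j^\perp$ at each step. As long as the current space contains a vector that takes no value more than $(1-\alpha)n$ times, its dimension drops with probability at least $\alpha$. By \eqref{e:spread}, our $x$ is such a vector at every step. There are at least $k/2$ steps and at most $2\theta k\leq\alpha k/4$ drops. By the Chernoff bound this has probability at most $e^{-\alpha k/16}$. There are at most $ke^{\alpha k/32}$ choices of $(i,I',N')$, so the total probability is at most $e^{-ck}$.

Finally, the left null vectors of $T^\omega$ are the vectors $\Xi^Tu$ with $u^TA^\omega=0$. So a failure of (c) gives a nonzero left null vector $u$ of $A^\omega$ with $u^T\xi_j=0$ for all but $\lfloor\theta k\rfloor$ indices $j\in I$. The argument just given applies to the transpose, with $I$ in place of $N_i$ and with $I'$ empty.
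\end{proof}

Let $q=\bP_\omega(A^\omega\text{ is singular})$, the probability being over $\omega$ alone. Proposition \ref{p:compare}(i), (iii) and \eqref{e:indep} give
\begin{align}\label{e:q}
\bE_{\bQ}[q\one_{\cA}]\leq e^{-2L}+(1+1/L)\,\frac{1+\oo(1)}{p-1}=\frac{1+\oo(1)}{p-1}.
\end{align}

\subsection{The upper bound}

By \eqref{e:N} it suffices to bound $\pi=\bP(\cS_p\cap\cN)$, and we may assume that $\pi\geq e^{-2L}$. Take $\bQ=\bP(\,\cdot\mid\cS_p\cap\cN)$. For any fixed distinct edges $e_i,e_i'$, the switchings generate a group $\{0,1\}^{2t}$ that preserves $\bP$. The quantity $q$ is the fraction of singular matrices in the orbit of the configuration. Hence $\bE_{\bP}[q^{-1};A\text{ singular}]\leq1$, and so $\bE_{\bQ}[q^{-1}\one_{\cA}]\leq1/\pi$. By the Cauchy--Schwarz inequality and \eqref{e:q},
\begin{align*}
1-\oo(1)=\bQ(\cA)^2\leq\bE_{\bQ}[q\one_{\cA}]\;\bE_{\bQ}[q^{-1}\one_{\cA}]\leq\frac{1+\oo(1)}{(p-1)\pi}.
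\end{align*}
This proves the first statement of Theorem \ref{t:main}.

\subsection{The lower bound}

Let $p\to\infty$, and take $\bQ=\bP(\,\cdot\mid\cN)$. Since switchings preserve $\bP$, Proposition \ref{p:compare}(ii) gives $\bP(\cS_p)\geq\bP(\cN)\,\bE_{\bQ}[q\one_{\cA}]$. It remains to show that $\bE_{\bQ}[q\one_{\cA}]\geq(1-\oo(1))/p$.

Let $I'$ consist of the first $L^2$ elements of $I$. Let $\cH^0_\omega$ be the event that $I$ exists, the rows of $T^\omega$ outside $I'$ are linearly independent, and $K(I')$ has no structured vector. Under the true law, $T^\omega$ is nonsingular and satisfies (a) and (b) with probability $1-\oo(1)$, by \eqref{e:q} and Proposition \ref{p:compare}(iii). By \eqref{e:KL} the same holds under $\Pi$. Proposition \ref{p:swap} then gives $\Pi(\cH^0_\omega)=1-\oo(1)$, where $\omega$ is averaged over.

Let $\cH_\omega$ be the event that $\cH_\omega^0$ holds and some left null vector of $T^\omega$ is nonzero on more than three quarters of $I'$. Under $\Pi$, condition on $Y$, $\omega$ and the rows outside $I'$, and suppose that $\cH^0_\omega$ holds. By \eqref{e:atom} applied to the last row, $T^\omega$ is singular with probability at least $(1-L^{-3})/p$. For each $i\in I'$, expose row $i$ last and sum \eqref{e:row} over $j\geq2$. This shows that the rows other than $i$ are dependent with probability $\oo(1/p)$. By Markov's inequality, the probability that this happens for at least a quarter of the $i\in I'$ is $\oo(1/p)$. Otherwise every nonzero left null vector is nonzero on more than three quarters of $I'$. Thus $q'=\bP_\omega(\cH_\omega)\leq q$ satisfies
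\begin{align*}
\bE_\Pi q'\geq(1-\oo(1))/p.
\end{align*}

To return to the true law we bound the second moment of $q'$. Let $\omega'$ be an independent copy of $\omega$. Outside an event of probability $e^{-cL^2}$, the set $I''=\{i\in I':\omega_i'=0\}$ contains at least a quarter of $I'$. The event $\cH_{\omega'}$ does not involve the entries $X_{ij}$ with $i\in I''$. By \eqref{e:last}, given all other entries, $\cH_\omega$ has probability at most $2/(p-1)$. The same bound holds for the probability of $\cH_{\omega'}$. Hence $\bE_\Pi q'^2\leq C/p^2$.

By \eqref{e:KL}, the law of $(X,Y)$ restricted to $\cA$ is within $\oo(1)$ of $\Pi$ in total variation. The Cauchy--Schwarz inequality now gives
\begin{align*}
\bE_{\bQ}[q\one_{\cA}]\geq\bE_{\bQ}[q'\one_{\cA}]\geq\bE_\Pi q'-\oo(1)\left(\bE_\Pi q'^2\right)^{1/2}\geq\frac{1-\oo(1)}{p}.
\end{align*}
This completes the proof of Theorem \ref{t:main}.\qed

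\end{document}
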